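# Area law for topological charge fluctuations at all temperatures in the two-dimensional classical Heisenberg model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of the two-dimensional classical Heisenberg model, the fluctuation of the skyrmion number inside a loop grows with the area at high temperatures but only with the perimeter at low temperatures. This has been read as a binding transition of defects. We prove that there is no such transition: for a large $d\times d$ loop, the fluctuation is at least $c\,e^{-6.58J/k_BT}d^2$ at every temperature. We also establish the perimeter law as a finite-size regime. At low temperatures the fluctuation is asymptotically $(\sqrt2-1)(k_BT/J)^2d$, uniformly up to loop sizes exponentially large in $J/k_BT$. The apparent transition temperature is therefore of order $1/\ln d$.

---

The Mermin–Wagner theorem [1] forbids spontaneous magnetization in two-dimensional magnets with a continuous symmetry, but leaves room for transitions without an order parameter. The XY model has one, the Kosterlitz–Thouless (KT) transition [2]. For the Heisenberg model, Polyakov predicted in 1975 that spin correlations decay exponentially at every positive temperature [3]. This was proved in 2026 [4–6].

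Decay of spin correlations does not decide how the topological charge fluctuates [7]. Tang and Shi [8] measured the variance of the skyrmion number inside a square loop by Monte Carlo simulation. They found an area law at high temperatures and a perimeter law at low temperatures, and proposed a KT-like transition between them. Tang [9] supported this with a truncated high-temperature series and a harmonic continuum calculation, neither of which has error bounds. Older work in lattice field theory points the other way. It argues that lattice-scale configurations called dislocations, with a numerically estimated energy of about $6.69J$, dominate the topological susceptibility [10,11]. That argument is semiclassical and does not control the spin waves.

In this Letter, we settle the question with bounds that are uniform in the sizes of the lattice and the loop. It will be shown that the area law holds at every positive temperature. The perimeter law holds, with an exact coefficient, below an exponentially large crossover length.

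We begin with the XY model, where our main tool is seen at its simplest. For both models we take unit spins on an $L\times L$ periodic lattice, with $L$ even and
$$
\mathcal H=J\sum_{\langle xy\rangle}(1-\mathbf S_x\cdot\mathbf S_y)=\frac J2\sum_e|\nabla_e\mathbf S|^2 . \tag{1}
$$
The loop is the boundary $\partial\Lambda$ of a square $\Lambda$ of $d\times d$ plaquettes. We write $t=k_BT/J$, $\|O\|_r=\langle|O|^r\rangle^{1/r}$ and $\|O\|=\|O\|_2$. The positive constants $c$ and $C$ may change from line to line, and are absolute unless they carry a subscript.

Call an observable $O$ *odd of width* $w$ if it depends only on the spins in a vertical strip of width $w$ and changes sign under reflection in the midline of the strip. For any set $I$ of horizontal shifts, its translates satisfy
$$
\Big\|\sum_{i\in I}O_i\Big\|^2\le 2w\,|I|\,\|O\|^2, \tag{2}
$$
for the following reason. The Gibbs measure is reflection positive for lines through sites and through bond midpoints [12]. That is, $\langle O\,\vartheta O\rangle\ge0$ when $O$ depends on one half of the lattice and $\vartheta$ is the reflection. If the periodic distance between $i$ and $i'$ is at least $w$, one such reflection maps $O_i$ to $-O_{i'}$, so $\langle O_iO_{i'}\rangle\le0$. This negativity is well known for topological densities [13]. Each $i$ has fewer than $2w$ remaining partners, which gives (2). The factor $2w$ can be dropped if the shifts are at least $w$ apart.

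If $O$ is odd of width $w$ in both lattice directions, two applications of (2) give
$$
\Big\|\sum_{p\in\Lambda}O_p\Big\|\le 2wd\,\|O\|. \tag{3}
$$

The XY vorticity inside the loop is the sum of the angle differences along $\partial\Lambda$, divided by $2\pi$. Each term is odd of width 1 and at most $1/2$ in modulus. Hence the variance is at most $4d$ at every temperature, as anticipated by Dhar [14]. A perimeter law is thus compatible with a finite correlation length, and an area law needs its own proof.

Now we turn to three-component spins. The signed area of a spherical triangle is [10]
$$
\alpha(\mathbf s_1,\mathbf s_2,\mathbf s_3)=2\arg\big[1+\mathbf s_1\!\cdot\mathbf s_2+\mathbf s_2\!\cdot\mathbf s_3+\mathbf s_3\!\cdot\mathbf s_1+i\,\mathbf s_1\!\cdot(\mathbf s_2\times\mathbf s_3)\big], \tag{4}
$$
which almost surely lies in $(-2\pi,2\pi)$. A plaquette $p$ with counterclockwise corners $1,2,3,4$ has the charge
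$$
q_p=\alpha(\mathbf S_1,\mathbf S_2,\mathbf S_3)+\alpha(\mathbf S_1,\mathbf S_3,\mathbf S_4).
$$
The total $Q=\sum_{p\in\Lambda}q_p$ has mean zero by spin inversion, and $\chi^H=\langle Q^2\rangle$ is the quantity measured in [8].

Cutting each plaquette along the other diagonal gives $q'_p$ and $Q'$. We also use the symmetrized quantities $\bar q=(q+q')/2$, $\bar Q=(Q+Q')/2$ and $\bar\chi=\langle\bar Q^2\rangle$. The charge $\bar q_p$ is odd of width 1 in both directions. It equals $q_p$ whenever the four spins lie in an open hemisphere. A lattice reflection maps $Q$ to $-Q'$, so $\bar\chi\le\chi^H$.

Our results are the following, with absolute constants $d_0$ and $c_*>0$.

**(i) Area law.** *For every $t>0$ and $d_0\le d\le L$,*
$$
c\,e^{-6.58/t}d^2\le\bar\chi\le\chi^H\le C_t\,d^2 . \tag{5}
$$
*Moreover, $\bar\chi/d^2$ is non-increasing in $d$.*

**(ii) Crossover.** *For every $t>0$ and $d_0\le d<L$, with $\tau=\min(t,1)$,*
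$$
c\big(\tau^2d+e^{-6.58/t}d^2\big)\le\bar\chi\le C\big(\tau^2d+e^{-c/t}d^2\big). \tag{6}
$$

**(iii) Perimeter law.** *For every $\varepsilon>0$ there are $t_\varepsilon>0$ and $d_\varepsilon$ such that*
$$
\Big|\frac{\chi^H}{t^2d}-(\sqrt2-1)\Big|\le\varepsilon \tag{7}
$$
*whenever $t\le t_\varepsilon$ and $d_\varepsilon\le d\le\min(L-d_\varepsilon,\,e^{c_*/t})$. The same holds for $\bar\chi$.*

Only the last inequality of (5) relies on the work of 2026.

The proofs use two more standard tools. The first is Gaussian domination [15]: for arbitrary vectors $\mathbf f_e\in\mathbb R^3$,
$$
\Big\langle\exp\sum_e\mathbf f_e\cdot\nabla_e\mathbf S\Big\rangle\le\exp\Big(\frac t2\sum_e|\mathbf f_e|^2\Big). \tag{8}
$$
In particular, for real coefficients $f_e$ and every finite $r$,
$$
\Big\|\sum_ef_e\nabla_e\mathbf S\Big\|_r\le C_r\sqrt t\,\Big(\sum_ef_e^2\Big)^{1/2}. \tag{9}
$$

The second is conditioning. Take rectangles with no plaquette in common, and let $U_i$ be the set of interior sites of the $i$th. If $Y_i$ depends only on the spins in the $i$th closed rectangle, so does $Y_i-\langle Y_i\mid U_i^c\rangle$. These differences are orthogonal, since each has conditional mean zero and the others do not involve its interior spins. The variables $\bar Q-\langle\bar Q\mid U_i^c\rangle$ are of this form, so Bessel's inequality gives
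$$
\bar\chi\ge\sum_i\big\langle\operatorname{Var}(\bar Q\mid U_i^c)\big\rangle . \tag{10}
$$

We first prove the lower bound in (5), by constructing a dislocation. Let $a(z)$ be the potential kernel of the square lattice [16], with
$$
a(0,0)=0,\qquad a(1,0)=1,\qquad a(1,1)=4/\pi,\qquad a(2,0)=4-8/\pi .
$$
For $x=(0,0)$ and $y=(1,0)$, put $\theta_z=\frac\pi2[a(z-y)-a(z-x)]$. This function equals $\pi/2$ at $x$ and $-\pi/2$ at $y$. Elsewhere it is harmonic and $|\theta_z|<\pi/2$. It satisfies $\frac12\sum_e(\nabla_e\theta)^2=\pi^2$.

The difference $|\nabla\theta|$ equals $\pi$ on the bond $xy$, $\pi-2$ on four other bonds, and $4-\pi$ on four more. On the remaining bonds we use $1-\cos\nabla\theta\le(\nabla\theta)^2/2$. The configuration $(\sin\theta_z,0,\cos\theta_z)$ then has energy, in units of $J$, at most
$$
2+\frac{\pi^2}2-4\Big[\frac{(\pi-2)^2}2-1-\cos2\Big]-4\Big[\frac{(4-\pi)^2}2-1-\cos4\Big]<6.576 . \tag{11}
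$$
This is slightly below the numerical value of [11].

We make three modifications, each with an arbitrarily small effect on the energy. First, we cut off $\theta$ at a large distance, which is possible because $\theta=O(|z|^{-1})$ and $\nabla\theta=O(|z|^{-2})$. Second, we set $\theta_x=-\theta_y=\pi/2+\eta$ with $\eta>0$ small. Third, we tilt the two spins just above the bond $xy$ so that their second component is $\delta>0$, and the two just below so that it is $-\delta$.

In either triangulation, exactly two triangles contain the bond $xy$. Let $z$ be the third vertex of one of them. The bracket in (4) has imaginary part $\delta\sin2\eta>0$ and real part $2\sin\eta\,(\sin\eta-S_z^3)<0$. Both areas therefore tend to $2\pi$ as $\delta\to0$. The spins of any other triangle tend to an arc shorter than $\pi$, so its area tends to zero.

We thus have a configuration $\boldsymbol\sigma$ that equals $\mathbf n=(0,0,1)$ outside the interior $U$ of a fixed square, and at which the charges are continuous. Choose $\delta'>0$ small. If all spins of the square are within $\delta'$ of $\boldsymbol\sigma$, its energy is below $6.578$ and its charge exceeds $3\pi$. If they are all within $\delta'$ of $\mathbf n$, its energy is below $0.002$ and its charge is below $\pi$.

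With probability at least $c$, all boundary spins of the square are within $\delta'$ of a corner spin, which we rotate to $\mathbf n$. This follows from (9) for small $t$, and from the lower bound on the conditional densities for all other $t$. Given such boundary spins, the partition function of $U$ with normalized single-spin measures is at most 1. The two neighbourhoods therefore have conditional probabilities at least $c\,e^{-6.578/t}$ and $c\,e^{-0.002/t}$. Their charges differ by more than $2\pi$, so
$$
\big\langle\operatorname{Var}(\bar Q\mid U^c)\big\rangle\ge c\,e^{-6.58/t}
$$
when the square lies in $\Lambda$. For $d\ge d_0$, the loop contains at least $cd^2$ disjoint copies of the square, and (10) gives the lower bound in (5).

For the monotonicity, let $v(d_1,d_2)$ be the variance of the symmetrized charge in a $d_1\times d_2$ rectangle. Two columns at distance $i\ge1$ have covariance $c_i\le0$, as shown under (2). Hence
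$$
\frac{v(d_1,d_2)}{d_1}=c_0+2\sum_{1\le i<d_1}\Big(1-\frac i{d_1}\Big)c_i
$$
is non-increasing in $d_1$. The same holds in the other direction, so $\bar\chi/d^2$ is non-increasing and at most $(4\pi)^2$.

For the upper bound on $\chi^H$ we use Wolff clusters [17]. If no cluster meets both plaquettes $p$ and $p'$, flipping the clusters that meet $p$ reverses $q_p$ and preserves $q_{p'}$. So $|\langle q_pq_{p'}\rangle|$ is at most $(4\pi)^2$ times the probability that a cluster joins them.

Li [6, Lemma 2.1 and Proposition 2.2] proves two facts. On a finite graph, fixing a set of spins along the cluster axis makes increasing bond events more likely. At any $t$, a square annulus with both boundaries so fixed has an arbitrarily small crossing probability for a suitable choice of its size. Thus any $N$ disjoint annuli of this size on the periodic lattice are all crossed with probability at most $\epsilon^N$, with $\epsilon$ as small as we wish. The Peierls argument of [6] then bounds the connection probability by $C_te^{-c_t\operatorname{dist}(p,p')}$. Summing over $p$ and $p'$ completes (i).

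Now we come to the upper bound in (6). For $t\ge1$ it follows from $\bar\chi\le(4\pi)^2d^2$, so let $t\le1$. We cannot expand around one spin direction, because a large loop has none. Instead, we transfer the charge from each length scale to the next.

Let $\mathbf M_j(x)$ be the average spin in the $3^j\times3^j$ block centred at $x$, so that $\mathbf M_0=\mathbf S$. Let $K$ be the largest integer with $3^K\le d$. Fix a smooth radial vector field $\mathbf F$ on $\mathbb R^3$ that equals $\mathbf M/|\mathbf M|^3$ for $|\mathbf M|\ge1/2$. For four points, let $\omega(P_1,P_2,P_3,P_4)$ be the flux of $\mathbf F$ through two flat triangles spanning the quadrilateral, averaged over the two choices of diagonal.

For a plaquette $p$ and an oriented bond $e=(x,y)$, define
$$
\begin{aligned}
q^{(j)}_p&=\omega\big(\mathbf M_j(1),\mathbf M_j(2),\mathbf M_j(3),\mathbf M_j(4)\big),\\
A^{(j)}_e&=\omega\big(\mathbf M_j(x),\mathbf M_j(y),\mathbf M_{j+1}(y),\mathbf M_{j+1}(x)\big),\\
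D^{(j)}_p&=q^{(j)}_p-q^{(j+1)}_p-\sum_{e\in\partial p}A^{(j)}_e .
\end{aligned}
$$
Reversing $e$ reverses $A^{(j)}_e$. With $W_j=\sum_{e\in\partial\Lambda}A^{(j)}_e$, we therefore have the exact identity
$$
\bar Q=\sum_{j<K}W_j+\sum_{p\in\Lambda}\Big[\bar q_p-q^{(0)}_p+\sum_{j<K}D^{(j)}_p+q^{(K)}_p\Big]. \tag{12}
$$
The observable $A^{(j)}_e$ is odd of width $3^{j+1}$ in the direction of $e$. The observables $D^{(j)}_p$ and $q^{(j)}_p$ are odd in both directions, of widths $3^{j+1}$ and $3^j$.

Call $p$ *bad at scale* $j$ if the convex hull of the eight values of $\mathbf M_j$ and $\mathbf M_{j+1}$ at its corners meets the ball $|\mathbf M|<1/2$. For $j<K$,
$$
\Pr(p\text{ is bad at scale }j)\le C\,3^je^{-c/t}, \tag{13}
$$
for the following reason. The eight blocks lie in a box of $n\times n$ sites, where $n=3^{j+1}+1\le\min(4\cdot3^j,L)$. Let $\xi_m$, with $m\in\{0,\dots,n-1\}^2$, be the orthonormal eigenfunctions of the box Laplacian with free boundary. Their eigenvalues satisfy $\lambda_m\ge4|m|^2/n^2$. For $m\ne0$, put
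$$
\mathbf X_m=\sqrt{\lambda_m}\sum_x\xi_m(x)\mathbf S_x=\sum_e\frac{\nabla_e\xi_m}{\sqrt{\lambda_m}}\,\nabla_e\mathbf S .
$$
The coefficient vectors on the right are orthonormal. Averaging (8) over Gaussian sources therefore gives, for $0<s\le1/2$,
$$
\Big\langle\exp\Big(\frac s{2t}\sum_{m\ne0}\frac{|\mathbf X_m|^2}{|m|^2}\Big)\Big\rangle\le\prod_{m\ne0}\Big(1-\frac s{|m|^2}\Big)^{-3/2}\le n^{Cs}. \tag{14}
$$
Any point of the hull has the form $\mathbf M=\sum_x\pi_x\mathbf S_x$, with probability weights $\pi_x\le9^{-j}$ supported in the box. With $\bar{\mathbf S}$ the box average,
$$
1-|\mathbf M|^2=\sum_x\pi_x|\mathbf S_x-\mathbf M|^2\le9^{-j}\sum_x|\mathbf S_x-\bar{\mathbf S}|^2\le4\sum_{m\ne0}\frac{|\mathbf X_m|^2}{|m|^2}.
$$
On the bad event the left side exceeds $3/4$ at some point of the hull. Choosing $s$ with $Cs\le1$ in (14) and applying Markov's inequality proves (13).

Let $g$ be the largest of $|\nabla\mathbf M_j|$ and $|\nabla\mathbf M_{j+1}|$ on the bonds of $p$. Let $\Delta$ be the largest of $|\mathbf M_{j+1}-\mathbf M_j|$ at its corners. A gradient of $\mathbf M_j$ is an average of $9^j$ spin gradients, so (9) gives $\|g\|_r\le C_r\sqrt t\,3^{-j}$. The difference $\mathbf M_{j+1}-\mathbf M_j$ is a combination of the $\mathbf X_m$ whose squared coefficients sum to at most $9^{-j}n^2/4\le4$. Hence $\|\Delta\|_r\le C_r\sqrt t$.

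Since $\mathbf F$ is bounded, the areas of the triangles give $|A^{(j)}|\le Cg\Delta$ and $|q^{(j)}|+|q^{(j+1)}|\le Cg^2$.

The quantity $D^{(j)}_p$ is an average of fluxes through closed surfaces, each made of twelve triangles in the hull. The hull lies within distance $2g$ of a segment of length at most 2, so its volume is at most $Cg^2$. Also, $\operatorname{div}\mathbf F$ vanishes for $|\mathbf M|\ge1/2$. By Gauss's theorem, $|D^{(j)}_p|\le Cg^2$, and $D^{(j)}_p=0$ unless $p$ is bad at scale $j$.

Finally, if $p$ is not bad at scale 0, its spins lie in an open hemisphere and the fluxes are solid angles. In that case $q_p=\bar q_p=q^{(0)}_p$. Hölder's inequality and (13) now give
$$
\begin{gathered}
\|A^{(j)}\|\le Ct\,3^{-j},\qquad\|q^{(K)}\|\le Ct\,9^{-K},\qquad\|D^{(j)}\|\le C\,3^{-7j/4}e^{-c/t},\\
\|\bar q-q^{(0)}\|+\|q-\bar q\|\le Ce^{-c/t}.
\end{gathered} \tag{15}
$$
Applying (2) to each side of the loop, we get $\|W_j\|\le Ct\sqrt d\,3^{-j/2}$. By (3), the sum of $q^{(K)}$ over $\Lambda$ has norm at most $Ct$, and the sum of $D^{(j)}$ has norm at most $Cd\,3^{-3j/4}e^{-c/t}$. The sum of $\bar q-q^{(0)}$ has norm at most $Cd\,e^{-c/t}$. Both series in $j$ are geometric, so for any $0\le j_0\le K$,
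$$
\Big\|\bar Q-\sum_{j<j_0}W_j\Big\|\le C\big(t\sqrt d\;3^{-j_0/2}+d\,e^{-c/t}\big). \tag{16}
$$
Taking $j_0=0$ proves the upper bound in (6).

It remains to evaluate the perimeter term. By (16), only finitely many scales matter, so spin-wave theory is needed only in a fixed rectangle. The following Gaussian limit is a conditional form of one proved in [18].

Fix a rectangle with interior $U$. Rotate a corner spin to $\mathbf n$ and write $\mathbf S_x=(\sqrt t\,\phi_x,S^3_x)$ with $\phi_x\in\mathbb R^2$. By (9), all moments of $|\mathbf S_x-\mathbf n|/\sqrt t$ are bounded uniformly in $t$ and $L$. From any sequence with $t\to0$ and arbitrary $L$, we can therefore extract a subsequence along which the boundary values of $\phi$ converge in law.

For bounded boundary values, the conditional weight in $U$ tends to $\exp[-\frac12\sum_e|\nabla_e\phi|^2]$. It is dominated by a constant times $\exp[-c_U\sum_x|\mathbf S_x-\mathbf n|^2/t]$. By Laplace's method, the limiting field is
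$$
\phi=h+\psi, \tag{17}
$$
where $h$ is the harmonic extension of the boundary values and $\psi$ is an independent two-component Gaussian free field with zero boundary values.

Each spherical area or flux, divided by $t$, tends to the corresponding planar area in the variables $\phi$. These ratios have bounded moments of all orders. Their conditional means and variances therefore converge too, together with the moments we use.

As a first application, take a $3\times2$ rectangle whose two interior sites lie on a side of the loop. The limiting charge depends on $\psi$ through $\frac12\psi_1\times\psi_2$ plus linear terms, which are orthogonal to it. Hence $\langle\operatorname{Var}(\bar Q\mid U^c)\rangle\ge ct^2$ for small $t$, and (10) gives $\bar\chi\ge ct^2d$. For all other $t$, the bound $\bar\chi\ge c\tau^2d$ follows from (5). This completes (ii).

For the exact coefficient, fix $j_0$, put $b=3^{j_0}$, and let $B_e=\sum_{j<j_0}A^{(j)}_e$. Take the square $[0,R]\times[-R/2,R/2]$, with $R$ even and much larger than $b$. Let $Y$ be the sum of $B_e$ over the bonds of the horizontal midline between $b$ and $R-b$, and let $Y'=\langle Y\mid U^c\rangle$. The limit of $Y/t$ is a form $\mathcal Y(\phi)$, bilinear in the gradients of the two components of $\phi$ and of range at most $2b$.

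We first compute $\mathcal Y$ for the free field on the infinite lattice. Let $\tilde\phi$ be the $b\times b$ block average of $\phi$, and for $e=(x,y)$ put
$$
\mu_e=\tfrac12\big[(\phi-\tilde\phi)_x+(\phi-\tilde\phi)_y\big],\qquad\nu_e=\tfrac12\nabla_e(\phi+\tilde\phi).
$$
The planar quadrilaterals making up $B_e$ add to $\mu_e\times\nu_e+\Gamma_y-\Gamma_x$. Here $\Gamma_x$ is the signed area of the polygon formed by the successive block averages at $x$. The $\Gamma$ terms telescope and contribute at most $C_b$ to the norm.

With $\rho(k_1,k_2)$ the Fourier multiplier of the block average, define
$$
G_{\pm\pm}(k_1)=\int_{-\pi}^{\pi}\frac{dk_2}{2\pi}\,\frac{(1\pm\rho)(1\pm\rho)}{4-2\cos k_1-2\cos k_2}.
$$
Along the line, each component of $\mu$ and $\nu$ is stationary, with bounded spectral densities $\cos^2(k_1/2)\,G_{--}$ and $\sin^2(k_1/2)\,G_{++}$ respectively. The cross density is $\pm\frac i2\sin k_1\,G_{+-}$. Wick's theorem and Parseval's identity give $\|\mathcal Y(\phi)\|^2=\kappa_bR+o(R)$, where
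$$
\kappa_b=\frac12\int_{-\pi}^{\pi}\frac{dk_1}{2\pi}\,\sin^2k_1\,\big(G_{++}G_{--}+G_{+-}^2\big). \tag{18}
$$
As $b\to\infty$, $\rho\to0$ for $k_1\ne0$, and each $G_{\pm\pm}$ tends to
$$
G(k_1)=\frac1{2\sqrt{(1-\cos k_1)(3-\cos k_1)}}
$$
while staying below $4G$. By dominated convergence,
$$
\lim_{b\to\infty}\kappa_b=\frac14\int_{-\pi}^{\pi}\frac{dk_1}{2\pi}\,\frac{1+\cos k_1}{3-\cos k_1}=\frac{\sqrt2-1}4 . \tag{19}
$$

Next we show that the boundary values are irrelevant. Any limiting field (17) inherits from (9) the bound $\|\sum f_e\nabla_e\phi\|_4\le C(\sum f_e^2)^{1/2}$. So does $h$, which is a conditional expectation of $\phi$.

If $e$ is at distance $\ell$ from the boundary, harmonicity gives $\nabla_eh=\sum_zP_\ell(z)\nabla_{e+z}h$, where $P_\ell$ is the distribution of an $\ell$-step simple random walk. Since $\sum_zP_\ell(z)^2\le C/(1+\ell)$, we get $\|\nabla_eh\|_4^2\le C/(1+\ell)$. Summed over the bonds within distance $b$ of the midline, this is at most $C_b\ln R$.

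Write $\mathcal Y(h+\psi)=\mathcal Y(\psi)+\mathcal Y(h)+Z$, where $Z$ is the cross term. The conditional mean is $\mathcal Y(h)$, and Hölder's inequality gives $\|\mathcal Y(h)\|\le C_b\ln R$. The term $Z$ is linear in $\nabla\psi$, whose covariance matrix is an orthogonal projection. Therefore $\|Z\|^2\le C_b\ln R$.

These estimates also apply to the infinite-lattice free field, which has the same decomposition (17). It follows that $\|\mathcal Y(\psi)\|^2=\kappa_bR+o(R)$. Thus, for $t$ small enough depending on $b$ and $R$, and uniformly in $L>R$,
$$
\|Y-Y'\|^2=t^2\big[\kappa_bR+o(R)\big],\qquad\|Y'\|\le C_b\,t\ln R . \tag{20}
$$

Now line each side of the loop with adjacent copies of the square, with their midlines on that side. Leave a gap of length between $R$ and $2R$ at each end. If $L-d\ge R$, there are $4d/R+O(1)$ squares, no two sharing a plaquette. The sum $\sum_{j<j_0}W_j=\sum_{e\in\partial\Lambda}B_e$ splits into three parts.

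The terms $Y-Y'$ are orthogonal, and (20) gives their total variance. The terms $Y'$ are odd of width $R$ and spaced $R$ apart, so their sum has variance at most $C_bt^2(d/R)\ln^2R$. At most $C(bd/R+R)$ bonds are left over. By (2) and (15), their sum has variance at most $C_bt^2(d/R+R)$.

Letting $t\to0$ and $d,\,L-d\to\infty$, and then $R\to\infty$, we conclude that
$$
\frac1{t\sqrt d}\Big\|\sum_{j<j_0}W_j\Big\|\longrightarrow2\sqrt{\kappa_b}. \tag{21}
$$
By (15), $\|Q-\bar Q\|\le Cd^2e^{-c/t}$. If $c_*$ is small enough and $d\le e^{c_*/t}$, both this error and the last term of (16) are $o(t\sqrt d)$. Combining (16) and (21), and letting $j_0\to\infty$ with (19), proves (iii).

These results account for the two regimes seen in [8]. Let $d$ and $L-d$ tend to infinity with $t\le1$. By (7), the ratio $\chi^H/(t^2d)$ tends to $\sqrt2-1$ if $t\ln d\le c_*$. By (5), it diverges if $t\ln d\ge6.6$. At any fixed temperature, $\ln\chi^H/\ln d\to2$. The perimeter law therefore fails above a temperature of order $J/(k_B\ln d)$. This drift is slow enough to resemble a fixed transition temperature over a limited range of sizes.

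To summarize, the fluctuation of the topological charge in the two-dimensional classical Heisenberg model obeys an area law at every positive temperature, so there is no phase in which the charges are bound into neutral composites. In any thermodynamic limit of periodic lattices, $\bar\chi/d^2$ converges to a topological susceptibility between $c\,e^{-6.58J/k_BT}$ and $Ce^{-cJ/k_BT}$. At low temperatures and below an exponentially large length, the fluctuation is instead asymptotically $(\sqrt2-1)(k_BT/J)^2d$, and it comes from spin waves along the loop.

Two questions remain open. We have bounded the activation energy from both sides but have not determined it. Also, the exponentially small upper bound on the area coefficient is proved for the symmetrized charge, while for a fixed diagonal we prove only that the coefficient is bounded at each temperature.
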